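\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness and non-uniqueness for a non-local tumour growth model with chemotaxis and degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
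\maketitle

\begin{abstract}
We consider a non-local Cahn--Hilliard equation with degenerate mobility and singular potential, coupled to a nutrient through chemotaxis and active transport. Frigeri, Lam and Rocca proved uniqueness of weak solutions when the chemotactic coefficient $\chi$ vanishes and the nutrient mobility is constant. For continuous initial data in three dimensions we remove both restrictions. Weak solutions are continuous and unique for a short time in general, and for all times if $\chi$ is small or if the eigenvalues of the diffusion matrix satisfy a monotonicity condition. The latter case requires no smallness of $\chi$. For discontinuous data the restriction $\chi=0$ cannot be removed: for every $\chi>0$ we construct coefficients obeying the monotonicity condition, and piecewise constant data, that admit a continuum of weak solutions satisfying the energy identity.
\end{abstract}

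\section{Introduction}
The diffuse interface model of Hawkins-Daarud et al.\ \cite{HZO} describes a tumour by an order parameter $\ph\in[-1,1]$ and a nutrient concentration $\sigma$. Its non-local version, introduced by Frigeri, Lam and Rocca \cite{FLR}, is
\begin{subequations}\label{model}
\begin{align}
\ph_t&=\div(m(\ph)\nabla\mu)+P(\ph)(\sigma+\chi(1-\ph)-\mu),\\
\mu&=A\Psi'(\ph)+Ba\ph-BJ\star\ph-\chi\sigma,\\
\sigma_t&=\div(n(\ph)\nabla(\sigma-\chi\ph))-P(\ph)(\sigma+\chi(1-\ph)-\mu)
\end{align}
\end{subequations}
in $Q_T=\Omega\times(0,T)$, with no-flux boundary conditions and initial data $(\ph_0,\sigma_0)$. Here $\Omega\subset\R^3$ is a smooth bounded domain, $A,B>0$, $(J\star\ph)(x)=\int_\Omega J(x-y)\ph(y)\,dy$ and $a=J\star1$. The constant $\chi\ge0$ measures chemotaxis and active transport. The standard degenerate mobility and singular potential are
\begin{equation}\label{log}
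m(s)=1-s^2,\qquad \Psi_{\log}(s)=\frac\theta2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\frac{\theta_c}2s^2.
\end{equation}

Weak solutions were constructed in \cite[Thm.~2.3]{FLR} in the parabolic range $\chi^2<\inf(A\Psi''+Ba)$. Continuous dependence was obtained in \cite[Thm.~2.4]{FLR} only for $\chi=0$ and $n=1$. Frigeri, Lam and Signori \cite{FLS} later developed a theory of strong solutions, again for $\chi=0$, and their uniqueness results allow a non-constant $n$ only in two dimensions. Related non-local models with constant mobilities are treated in \cite{Fo,SS}.

For $\chi>0$ the system has a full, solution-dependent diffusion matrix. For such systems an entropy gives partial regularity \cite{BRZ,GS} and weak--strong uniqueness (see \cite{GHJ} and its references). Everywhere regularity is known under special structure, see for example \cite{Tro,Wi}. For scalar quasilinear equations, Auscher and Bechtel \cite{AB} prove uniqueness for uniformly continuous data and raise the questions of systems and of merely bounded data. The recent non-uniqueness examples of \cite{CJSY,EP} concern cross-diffusion systems that are not strictly parabolic.

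Our first result is that weak solutions with continuous initial data are continuous (Theorem \ref{thm:cont}), and therefore unique among all weak solutions (Theorem \ref{thm:dep}). This holds globally in time if $\chi$ is small, and for any admissible $\chi>0$ under a monotonicity condition on the eigenvalues of the diffusion matrix. For instance, the choice \eqref{log} with $n=1$, a smooth kernel, $A\theta\ge1$ and $Ba\ge A\theta_c$ is covered in the whole parabolic range of $\chi$. The data may be large and may contain pure phases. The proof applies De Giorgi's method to the maximum and the minimum of two Riemann invariants. Left eigenvectors of the diffusion matrix are a classical source of invariant regions \cite{CCS,Ku}, and scalar subsolutions were combined with partial regularity in \cite{Tro}. Here neither invariant is a subsolution by itself, and the two have different diffusivities.

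Our second result, Theorem \ref{thm:non}, shows that \cite[Thm.~2.4]{FLR} becomes false if the hypothesis $\chi=0$ is deleted. It also shows that continuity of the data cannot be dropped from the first result. We follow the scenario of Jia and \v Sver\'ak \cite{JS} (see also \cite{ABC}), in which non-uniqueness comes from an unstable self-similar solution, and we use approximate solutions of high order as in Grenier \cite{Gr}. The instability resembles that of a thermostat whose sensor is far from the heater, cf.\ \cite{GM}. No forcing term is used.

Two questions remain open. We do not prove global continuity for large $\chi$ without the monotonicity condition. Also, our counterexample has tailored coefficients, so it does not decide uniqueness for discontinuous data with the exact pair \eqref{log}.

Section \ref{sec:main} contains the assumptions and results. Continuous dependence is proved in Section \ref{sec:dep}, continuity in Section \ref{sec:cont}, and non-uniqueness in Section \ref{sec:non}.

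\paragraph{Notation.} Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $\W=L^2(0,T;V)\cap H^1(0,T;V')$, with the same symbols for vector-valued functions. We write $K_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$, and omit the centre when it is clear. Positive constants $c,C$ may change from line to line.

\paragraph{Useful preliminaries.} We use the chain rule in $\W$ and the following classical facts, in which $\mathsf a(x,t)$ is a bounded, measurable, uniformly elliptic matrix.
\begin{itemize}
\item \emph{De Giorgi--Nash estimate} \cite{LSU}: a solution of $v_t=\div(\mathsf a\nabla v)$ in $K_{1/2}$ satisfies $\norm{v}_{C^{\alpha,\alpha/2}(K_{1/4})}\le C\norm{v}_{L^2(K_{1/2})}$ for some $\alpha>0$.
\item \emph{Weak Harnack inequality} \cite{Tru}: a non-negative supersolution in $K_3$ satisfies $\int_{B_1\times(-1,-4\vartheta^2)}v\le C_\vartheta\operatorname{ess\,inf}_{K_\vartheta}v$ for $0<\vartheta<\frac14$.
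\item \emph{Strong maximum principle} \cite{AS}: if $v\ge0$ solves $v_t=\div(\mathsf a\nabla v+v\mathsf b)+\mathsf cv$ in an open cylinder, with $\mathsf b\in L^6$ and $\mathsf c\in L^\infty$, and vanishes at a point, then it vanishes at all earlier times.
\item \emph{Constant coefficient systems} \cite{LSU}: for $\D_0$ in a compact set of matrices with positive eigenvalues, $\pd_t-\D_0\Delta$ has uniform Gaussian kernel bounds, interior estimates and $L^p$ estimates. By perturbation, weak solutions of a divergence form system with bounded data, whose coefficients are sufficiently close in $L^\infty$ to those of $\D_0\Delta$, have gradient in $L^6_{\rm loc}$.
\end{itemize}

\section{General assumptions and main results}\label{sec:main}
\begin{assump}\label{as:A}\
\begin{enumerate}
\item[\rm(A1)] $J\in W^{1,1}_{\rm loc}(\R^3)$ is even and $a\ge0$.
\item[\rm(A2)] $m,n\in C^1([-1,1])$, $n>0$, $m>0$ in $(-1,1)$, and $m(\pm1)=0$.
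\item[\rm(A3)] $\Psi\in C^2(-1,1)$, the product $m\Psi''$ belongs to $C^1([-1,1])$ and is positive at $\pm1$, and $A\Psi''(s)+Ba(x)\ge c_0>\chi^2$.
\item[\rm(A4)] $P\ge0$, the functions $P$ and $P\Psi'$ are Lipschitz on $[-1,1]$, and $P+|P\Psi'|\le Cm$.
\end{enumerate}
\end{assump}
Apart from the $C^1$ regularity, which is also assumed in \cite{FLS}, these conditions follow from the hypotheses of \cite[Thm.~2.4]{FLR}. Note that $a\in W^{1,\infty}(\Omega)$. Eliminating $\mu$, we find for $u=(\ph,\sigma)$
\begin{equation}\label{sys}
u_t=\div(\D(x,\ph)\nabla u+f)+g,\qquad
\D=\begin{pmatrix}\lambda&-\chi m\\-\chi n&n\end{pmatrix},\qquad \lambda=m(A\Psi''+Ba),
\end{equation}
where $f=(Bm(\ph)(\ph\nabla a-\nabla J\star\ph),0)$, $g=(R,-R)$ and
\[
R=P(\ph)\big((1+\chi)\sigma+\chi(1-\ph)-Ba\ph+BJ\star\ph\big)-A(P\Psi')(\ph).
\]
\begin{defn}[{\cite[Def.~2.2]{FLR}}]
A weak solution is a pair $u=(\ph,\sigma)\in\W$ with $|\ph|\le1$ and $u(0)=(\ph_0,\sigma_0)$ such that, for a.e.\ $t$ and all $\zeta\in V$,
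\[
\langle u_t,\zeta\rangle+\int_\Omega(\D(x,\ph)\nabla u+f):\nabla\zeta=\int_\Omega g\cdot\zeta.
\]
\end{defn}
Every weak solution has $f\in L^\infty(Q_T)$ and $g\in L^\infty(0,T;H)$. By \cite[Thm.~2.3]{FLR}, a weak solution exists under the following further conditions:
\begin{itemize}
\item $\Psi=\Psi_1+\Psi_2$ with $\Psi_2\in C^2([-1,1])$, and $\Psi_1''$ and $-m$ are non-decreasing in $|s|$ near $\pm1$;
\item $P\le Cm^2$, $\sigma_0\in H$, $|\ph_0|\le1$ and $M(\ph_0)\in L^1(\Omega)$, where $M''=1/m$.
\end{itemize}

\subsection{Continuous initial data}
By (A3), $\ell:=\lambda-\chi^2m\ge(1-\chi^2/c_0)\min\lambda>0$. Since $\det\D=n\ell$, the eigenvalues
\[
\nu_\pm=\tfrac12(\lambda+n\pm\varrho),\qquad \varrho=\sqrt{(\lambda-n)^2+4\chi^2mn},
\]
of $\D$ lie between two positive constants.

\begin{assump}\label{as:B}\
\begin{enumerate}
\item[\rm(B1)] $\chi>0$ and $a\in H^2(\Omega)$. The latter holds if $J\in W^{2,1}_{\rm loc}(\R^3)$.
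\item[\rm(B2)] There is $s_0\in(-1,1)$ such that, for every $x$, the functions $\nu_+/n$ and $-\nu_-/n$ are non-decreasing on $[-1,s_0]$ and non-increasing on $[s_0,1]$.
\end{enumerate}
\end{assump}

\begin{thm}[Continuity]\label{thm:cont}
Under Assumption \ref{as:A}, let $u$ be a weak solution with $\ph_0,\sigma_0\in C(\Ob)$. Then $u\in C(\Ob\times[0,T_*])$ for some $T_*\in(0,T]$. Moreover, $u$ is locally H\"older continuous in $\Ob\times(0,T_*]$, and $|\ph|<1$ in $\Ob\times(0,T_*)$ unless $\ph_0\equiv\pm1$. One can take $T_*=T$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] Assumption \ref{as:B} holds;
\item[\rm(ii)] $\chi\le\chi_0$, where $\chi_0>0$ depends only on the coefficients $\lambda,m,n$.
\end{enumerate}
\end{thm}

\begin{thm}[Continuous dependence on initial data]\label{thm:dep}
Under Assumption \ref{as:A}, let $u_1,u_2$ be weak solutions with $u_2\in C(\Ob\times[0,T_*])$. There is a constant $C$, independent of $u_1$, such that
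\[
\norm{u_1-u_2}_{L^\infty(0,T_*;H)}+\norm{u_1-u_2}_{L^2(0,T_*;V)}\le C\norm{u_1(0)-u_2(0)}_H.
\]
Hence weak solutions with continuous initial data are unique for a short time, and on $[0,T]$ in cases {\rm(i)} and {\rm(ii)}.
\end{thm}

\begin{remark}
Let $n$ be constant, let $m$ increase up to $s_0$ and decrease afterwards, and let $\lambda=\lambda_0+\lambda_1(x)m$. Differentiating the characteristic polynomial gives $\pm\varrho\,\pd_m\nu_\pm=\lambda_1(\nu_\pm-n)+\chi^2n$. One of these two numbers is positive, and their product is $\chi^2n(\chi^2n-(n-\lambda_0)\lambda_1)$. Thus (B2) is equivalent to
\[
(n-\lambda_0)\lambda_1(x)\le\chi^2n.
\]
For \eqref{log} we have $\lambda_0=A\theta$ and $\lambda_1=Ba-A\theta_c$. The proofs of the two theorems do not use the relation $a=J\star1$. They therefore apply also to the formulation of \cite{FLS}, in which $a=0$ and $\theta_c=0$. There (B2) holds for all $A,\theta$, all constant $n$, and all $0<\chi^2<A\theta$.
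\end{remark}

\subsection{Discontinuous initial data}
\begin{thm}[Non-uniqueness]\label{thm:non}
Let $\chi>0$, $A=B=n=1$, $P=0$, and let $J\ge0$ be constant. Suppose that $\Omega\cap\{|x_1|<1\}=(-1,1)\times\Sigma$ for a planar domain $\Sigma$. There are a mobility $m$ and a potential $\Psi$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The function $m(s)/(1-s^2)$ is smooth and positive on $[-1,1]$, and $\Psi-\Psi_{\log}\in C^\infty([-1,1])$ for some $\theta>0$. Assumptions \ref{as:A} and \ref{as:B} hold, as do all hypotheses of \cite[Thm.~2.4]{FLR} other than $\chi=0$.
\item[\rm(b)] For some $\sigma_*\in\R$ and every $T>0$, there is a continuum of weak solutions with initial data $(\frac12,\sigma_*)\operatorname{sign}x_1$. They are bounded, they satisfy $\norm{\ph}_{L^\infty(Q_T)}<1$, and they obey the energy identity.
\end{enumerate}
\end{thm}
The energy identity means that $\frac{d}{dt}\mathcal E=-\int_\Omega(m|\nabla\mu|^2+|\nabla(\sigma-\chi\ph)|^2)$, with $\mathcal E$ absolutely continuous on $[0,T]$, where
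\[
\mathcal E=\int_\Omega\Big(\Psi(\ph)+\tfrac12\ph(a\ph-J\star\ph)+\tfrac12\sigma^2+\chi\sigma(1-\ph)\Big).
\]

\section{Relative entropy and continuous dependence}\label{sec:dep}
\subsection{A regular entropy}
In the spirit of the glued entropy of \cite{BRZ}, used for weak--strong uniqueness in \cite{GHJ}, we replace the free energy by an entropy that is smooth up to the pure phases. Let
\[
\eta(x,u)=\tfrac12(\sigma-\chi\ph)^2+\eta_0(x,\ph),\qquad \pd_s^2\eta_0=b>0.
\]
For $\xi\in\R^2$ and $\omega=\xi_2-\chi\xi_1$ we have
\[
D_u^2\eta\,\xi\cdot\D\xi=b\ell\xi_1^2-\chi(\ell+bm)\xi_1\omega+(n+\chi^2m)\omega^2.
\]
This form is positive definite if $\chi^2(\ell-bm)^2<4nb\ell$. The inequality holds for $b=\ell/(m+c_0^{-1}\min n)$, and hence for a smooth uniform approximation of this function, which we take as $b$. Thus
\begin{equation}\label{coer}
D_u^2\eta\,\xi\cdot\D\xi\ge c|\xi|^2\quad\text{on }\Ob\times[-1,1].
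\end{equation}
For small $\chi$ we take $b=1$ instead, so that all constants are uniform as $\chi\to0$. The relative entropy
\[
e(u|\bar u)=\eta(u)-\eta(\bar u)-D_u\eta(\bar u)\cdot(u-\bar u)
\]
is comparable to $|u-\bar u|^2$.

\begin{lem}\label{lem:RE}
Let $u$ be a weak solution. Let $\bar u\in\W$, with $|\bar\ph|\le1$, solve \eqref{sys} weakly with some $\bar f\in L^\infty$ and $\bar g\in L^2$ in place of $f$ and $g$. Put $v=u-\bar u$, $e=e(u|\bar u)$ and
\[
X=|\ph-\bar\ph|(1+|\nabla\bar u|+|\bar f|)+|f-\bar f|.
\]
Suppose that $\zeta$ is Lipschitz, or that $\zeta\in\W$ and $\zeta,u,\bar u$ are bounded. Then, with constants depending only on $\D$ and $\eta$,
\begin{equation}\label{RE}
\begin{aligned}
\frac d{dt}\int_\Omega\zeta^2e+c\int_\Omega\zeta^2|\nabla v|^2
&\le2\langle\zeta_t,\zeta e\rangle+C\int_\Omega|\nabla\zeta|^2|v|^2\\
&\quad+C\int_\Omega\zeta^2\big(X^2+|v||g-\bar g|+|\ph-\bar\ph|^2|\bar g|\big).
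\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Let $Y=D_u\eta(u)-D_u\eta(\bar u)$ and $\rho=\pd_s\eta_0(\ph)-\pd_s\eta_0(\bar\ph)-b(\bar\ph)(\ph-\bar\ph)$. The chain rule gives
\[
\frac d{dt}\int_\Omega\zeta^2e=2\langle\zeta_t,\zeta e\rangle+\langle v_t,\zeta^2Y\rangle+\langle\bar\ph_t,\zeta^2\rho\rangle.
\]
By Taylor's formula,
\begin{align*}
|Y|&\le C|v|,& \nabla Y&=D_u^2\eta(u)\nabla v+O(X),\\
|\rho|&\le C|\ph-\bar\ph|^2,& |\nabla\rho|&\le C|\ph-\bar\ph|(|\nabla v|+X).
\end{align*}
The flux in the equation for $v$ is $\D(x,\ph)\nabla v+O(X)$, and the flux of $\bar\ph$ multiplied by $|\ph-\bar\ph|$ is $O(X)$. Insert the equations and use \eqref{coer} and Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dep}}
Put $v=u_1-u_2$, $\zeta=\ph_1-\ph_2$ and $I=\norm{\zeta\nabla u_2}_H^2$. As $\sigma_2$ is bounded, the differences of the terms $f$ and $g$ are bounded in $H$ by $C\norm v_H$. Lemma \ref{lem:RE} with weight $1$ gives
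\begin{equation}\label{dep1}
\frac d{dt}\int_\Omega e(u_1|u_2)+c\norm{\nabla v}_H^2\le C_1I+C\norm v_H^2.
\end{equation}
We control $I$ by a second, weighted entropy, a device reminiscent of \cite{JK}. For $\eps\in(0,1)$ choose a smooth $\bar u$ with $|\bar\ph|\le1$ and $|\bar u-u_2|\le\eps$ on $\Ob\times[0,T_*]$. It solves \eqref{sys} with $\bar f=-\D(x,\bar\ph)\nabla\bar u$ and $\bar g=\bar u_t$. The function $\tilde e=e(u_2|\bar u)$ satisfies $\tilde e\le C\eps^2$ and $|\nabla\tilde e|\le C\eps|\nabla u_2|+C_\eps$. Together with the equation for $\zeta$, this yields
\[
\norm{\zeta\tilde e}_V\le C\eps(\norm{\nabla v}_H+I^{1/2})+C_\eps\norm v_H,\qquad
\norm{\zeta_t}_{V'}\le C(\norm{v}_V+I^{1/2}).
\]
Applying \eqref{RE} to $u_2$ and $\bar u$ with weight $\zeta$, we obtain
\begin{equation}\label{dep2}
\frac d{dt}\int_\Omega\zeta^2\tilde e+\frac c2I\le C\eps(\norm{\nabla v}_H^2+I)+C_\eps\norm v_H^2.
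\end{equation}
Add $4C_1/c$ times \eqref{dep2} to \eqref{dep1} and fix $\eps$ small. The differentiated quantity is comparable to $\norm v_H^2$, so Gronwall's lemma concludes the proof.\qed

\section{Continuity of weak solutions}\label{sec:cont}
Near $\pd\Omega$ we flatten the boundary by a map $(x',x_3)\mapsto(x',x_3-\phi(x'))$ over a tangent plane, and reflect evenly. A no-flux problem then becomes an interior problem in which gradients in the flux are multiplied by a symmetric matrix $G(x)$. Given $\varpi\in(0,\frac12)$, there is $r_0>0$ such that every $x_0\in\Ob$ has a chart containing $B_{r_0}(x_0)$ in which $|G-I|\le\varpi$. All cylinders below are taken in such charts and lie in the time interval $[0,T]$.

\subsection{Decay of the mean oscillation}
For a fixed centre $(x_0,t_0)$ let $u_r=\fint_{K_r}u$ and $E(r)^2=\fint_{K_r}|u-u_r|^2$. The next lemma is a Campanato argument of the type used in \cite{BRZ,GS}.

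\begin{lem}\label{lem:eps}
There are $\eps_0,r_0>0$ such that, if $E(r)<\eps_0$ for some $r\le r_0$, then $u$ is H\"older continuous in a neighbourhood of $(x_0,t_0)$ in $\Ob\times(0,T]$, and
\[
|u(x_0,t_0)-u_r|\le C(E(r)+r^{1/2}).
\]
If $\chi\le\chi_0$, the condition $E(r)<\eps_0$ is not needed.
\end{lem}
\begin{proof}
Use \eqref{RE} with $\bar u=u_r$ and a cut-off function. Since $X\le C$ and $\int_{K_r}|g|^2\le Cr^2$, we get
\begin{equation}\label{cacc}
r^2\fint_{K_{r/2}}|\nabla u|^2\le CE(r)^2+Cr.
\end{equation}
The first constant depends only on the coefficients. Rescale $K_r$ to $K_1$. The rescaled data $rf$ and $r^2g$ have $L^2$ norms $O(r^{1/2})$.

Let $\D_0=\D(x_0,\fint_{K_r}\ph)$, and write the system in $K_{1/2}$ as $u_t-\D_0\Delta u=\div F+r^2g$. Since $|\ph|\le1$, we have $\norm{\D-\D_0}_{L^6(K_1)}\le C(E(r)^{1/3}+r)$. By \eqref{cacc}, for $E(r)\le1$,
\[
\norm F_{L^{3/2}(K_{1/2})}\le C(E(r)^{1/3}+\varpi)E(r)+Cr^{1/2}.
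\]
Let $v$ be the Duhamel potential of $\div F+r^2g$, with $F$ and $g$ extended by zero. The kernel and its gradient belong to $L^{6/5}(\R^3\times(0,1))$, so $\norm v_{L^2}$ obeys the same bound. Interior estimates for $u-u_r-v$ give, for $\tau\le\frac1{16}$,
\[
E(\tau r)\le C\big(\tau+\tau^{-5/2}(E(r)^{1/3}+\varpi)\big)E(r)+C_\tau r^{1/2}.
\]
Choosing first $\tau$, and then $\eps_0$ and $\varpi$, we obtain
\begin{equation}\label{decay}
E(\tau r)\le\tfrac12E(r)+Cr^{1/2}\qquad\text{if }E(r)<\eps_0.
\end{equation}

For small $\chi$, move only the off-diagonal terms of $\D$ to the right-hand side. Let $v$ solve the resulting two scalar equations in $K_{1/2}$ with zero initial and boundary values. By \eqref{cacc}, $\norm v_{L^2}\le C\chi E(r)+Cr^{1/2}$. The De Giorgi--Nash estimate for $u-u_r-v$ gives
\[
E(\tau r)\le C(\tau^\alpha+\tau^{-5/2}\chi)E(r)+C_\tau r^{1/2}.
\]
So for $\chi\le\chi_0$ the inequality in \eqref{decay} holds without restriction on $E(r)$.

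In both cases, after decreasing $r_0$, we can iterate and find $E(\tau^kr)\le C2^{-k}(E(r)+r^{1/2})$. The condition $E(r)<\eps_0$ persists for nearby centres and a slightly smaller radius. Campanato's characterisation of H\"older spaces finishes the proof.
\end{proof}

\subsection{Short times and pure phases}
Let $u_0=u(0)$ be continuous. Apply \eqref{RE} with $\bar u=u_0(x_0)$ and $\zeta=e^{-|x-x_0|/r}$. The function $y=\int_\Omega\zeta^2e$ satisfies $y'\le Cr^{-2}y+Cr^2$, and $y(0)=o(r^3)$ uniformly in $x_0$. Hence
\[
\sup_{x_0\in\Ob}\fint_{K_r(x_0,r^2)}|u-u_0(x_0)|^2\to0\qquad\text{as }r\to0.
\]
By Lemma \ref{lem:eps}, $u$ is continuous for small $t>0$ and $u(t)\to u_0$ uniformly. The same lemma proves case (ii), and gives H\"older continuity wherever $u$ is continuous and $t>0$.

Let $T^*\in(0,T]$ be the supremum of the times $t$ with $u\in C(\Ob\times[0,t])$. Near any point of $\Ob\times(0,T^*)$ the coefficients are close to constants and $f,g$ are bounded, so $\nabla u\in L^6$ there. The function $\rho=1\mp\ph\ge0$ satisfies $m(\ph)\le C\rho$ and $|R|\le C\rho(1+|\sigma|)$. It therefore solves
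\[
\rho_t=\div(\lambda\nabla\rho+\rho\mathsf b)+\mathsf c\rho,\qquad |\mathsf b|\le C(1+|\nabla\sigma|),\quad|\mathsf c|\le C(1+|\sigma|).
\]
By the strong maximum principle and connectedness, $|\ph|<1$ in $\Ob\times(0,T^*)$ unless $\ph_0\equiv\pm1$.

It remains to prove case (i). We will show that
\begin{equation}\label{goal}
E(r)\to0\quad\text{as }r\to0,\quad\text{at every centre }(x_0,T^*).
\end{equation}
Lemma \ref{lem:eps} and compactness of $\Ob$ then give $T^*=T$ and continuity up to $T$. If $\ph_0\equiv\pm1$, Gronwall's lemma for $\int_\Omega\rho$ shows that $\ph$ is constant up to $T^*$. Then $\sigma$ solves the heat equation and \eqref{goal} is clear. From now on we suppose Assumption \ref{as:B} and $|\ph|<1$. All constants will be uniform for $t<T^*$.

\subsection{Riemann invariants}
For $|s|<1$ let $p_-<0<p_+$ be the roots of
\begin{equation}\label{quad}
\chi mp^2+(\lambda-n)p-\chi n=0,
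\end{equation}
regarded as functions of $s$ and of the value $a=a(x)$. Then
\[
p_\pm=\frac{\chi n}{\nu_\pm-n},\qquad (p_\pm,1)\D=\nu_\mp(p_\pm,1),\qquad \lambda+\chi mp_\pm=\nu_\pm .
\]
We also have $\chi m(p_+-p_-)=\varrho\ge c\sqrt m$. Differentiating \eqref{quad} gives $\pd_ap_\pm=\mp Bmp_\pm/\varrho$ and $|\pd_sp_\pm|\le C(1+p_\pm^2)/\varrho$. Since $|\pd_a\varrho|\le Bm$, it follows that
\begin{equation}\label{pb}
p_+-p_-\ge c,\qquad m|p_\pm|+m^2|\pd_sp_\pm|+|\pd_ap_\pm|+|\pd_a^2p_\pm|\le C.
\end{equation}
Define
\[
z_\pm=\sigma+\int_{s_0}^{\ph}p_\pm(a,s)\,ds.
\]
The difference $z_+-z_-$ has the sign of $\ph-s_0$. Hence (B2) says that
\begin{equation}\label{sign}
\pd_sp_\pm\ge0\ \text{ where }z_\pm\ge z_\mp,\qquad \pd_sp_\pm\le0\ \text{ where }z_\pm\le z_\mp.
\end{equation}

\begin{lem}\label{lem:z}
In $\Omega\times(0,T^*)$, with no-flux boundary conditions,
\begin{equation}\label{zeq}
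\pd_tz_\pm=\div(\nu_\mp\nabla z_\pm+F_\pm)+g_\pm+N_\pm,
\end{equation}
where $F_\pm$ is bounded, $g_\pm\in L^\infty(0,T^*;H)$ and $N_\pm\in L^2_{\rm loc}(0,T^*;H)$. For some $\delta_0>0$,
\begin{equation}\label{N}
\begin{aligned}
N_\pm&\le C(1+|\nabla z_\pm|^2)&&\text{where }z_\pm\ge z_\mp,\\
N_\pm&\le C(1+|\nabla z_+|^2+|\nabla z_-|^2)&&\text{where }|z_+-z_-|\le\delta_0.
\end{aligned}
\end{equation}
The pair $(-z_+,-z_-)$ has the same properties.
\end{lem}
\begin{proof}
By \eqref{pb}, $\nabla z_\pm=\nabla\sigma+p_\pm\nabla\ph+O(1)$. The flux $j$ in the equation for $\ph$ is therefore
\[
j=\nu_\pm\nabla\ph+m\,O(1+|\nabla z_\pm|).
\]
Test \eqref{sys} with $(p_\pm\zeta,\zeta)$. As $|f|\le Cm$, we get
\[
\pd_tz_\pm=\div(\nu_\mp\nabla z_\pm+O(1))-\pd_sp_\pm\nabla\ph\cdot j-\pd_ap_\pm\nabla a\cdot j+(p_\pm-1)R.
\]
The last term is $O(1+|\sigma|)$ by (A4). Put $\Gamma(a,s)=\int_{s_0}^s\nu_\pm\pd_ap_\pm$. Both $\Gamma$ and $\pd_a\Gamma$ are bounded, and
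\[
\pd_ap_\pm\nabla a\cdot j=\nabla a\cdot\nabla[\Gamma(a,\ph)]+O(1+|\nabla z_\pm|).
\]
By (B1),
\[
\int_\Omega\zeta\nabla a\cdot\nabla[\Gamma(a,\ph)]=-\int_\Omega\Gamma(\nabla a\cdot\nabla\zeta+\zeta\Delta a)+\int_{\pd\Omega}\Gamma\zeta\,\pd_{\mathbf n}a.
\]
The boundary term is a bounded functional on $L^1(0,T^*;W^{1,1}(\Omega))$. By the Hahn--Banach theorem it is an integral of $\nabla\zeta$ and $\zeta$ against bounded functions. This proves \eqref{zeq} with
\[
N_\pm=-\pd_sp_\pm\nabla\ph\cdot j+O(|\nabla z_\pm|).
\]
This term is locally in $L^2$ because $\nabla u\in L^6_{\rm loc}$ and $|\ph|<1$.

Where $\pd_sp_\pm\ge0$, Young's inequality gives $-\pd_sp_\pm\nabla\ph\cdot j\le Cm^2\pd_sp_\pm(1+|\nabla z_\pm|^2)$. The first bound in \eqref{N} now follows from \eqref{pb} and \eqref{sign}. If $\delta_0$ is small and $|z_+-z_-|\le\delta_0$, then $\ph$ lies in a fixed compact subset of $(-1,1)$, on which $\pd_sp_\pm$ is bounded. Also $|\nabla\ph|\le C(1+|\nabla z_+|+|\nabla z_-|)$. This gives the second bound. For $-z_\pm$ use the other half of \eqref{sign}.
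\end{proof}

Let $Z=\max(z_+,z_-)$. Suppose that $Z\le k+\delta$ in a cylinder, with $\delta\le\delta_0$, and put
\[
w_\pm=(z_\pm-k)_+/\delta\in[0,1],\qquad w=(w_+,w_-).
\]
At a point where $w_\pm>0$, either $z_\pm\ge z_\mp$, or both invariants lie in $(k,k+\delta]$. In both cases \eqref{N} gives $N_\pm\le C(1+\delta^2|\nabla w|^2)$. Multiply \eqref{zeq} by $2w_\pm/\delta$, and rescale space by $r$ and time by $r^2$. We obtain
\begin{equation}\label{w}
\pd_tw_\pm^2-\div(\nu_\mp G\nabla w_\pm^2+w_\pm\tilde F_\pm)+c|\nabla w_\pm|^2\le S_\pm,
\end{equation}
where
\begin{gather*}
S_\pm=C\delta|\nabla w|^2+\kappa^2\mathbf 1_{\{w_\pm>0\}}+\tilde g_\pm w_\pm,\\
\norm{\tilde F_\pm}_{L^\infty}+\norm{\tilde g_\pm}_{L^\infty_tL^2_x}\le\kappa:=Cr^{1/2}/\delta.
\end{gather*}
We decrease $\delta_0$ so that the terms $C\delta|\nabla w|^2$ are absorbed when the two inequalities are added.

\begin{lem}\label{lem:DG}
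There is $\eps_1>0$ with the following property. If $\delta\le\delta_0$, $\kappa\le1$, $Z\le k+\delta$ in $K_r$ and $|\{Z>k\}\cap K_r|\le\eps_1|K_r|$, then $Z\le k+\delta/2$ in $K_{r/2}$.
\end{lem}
\begin{proof}
After rescaling, let $k_i=k+\frac\delta2(1-2^{-i})$, $r_i=\frac12(1+2^{-i})$, $A_i=\{Z>k_i\}\cap K_{r_i}$ and $Y_i=|A_i|$. Add the inequalities \eqref{w} at level $k_i$ and test with $\zeta^2$, where $\zeta$ is a cut-off between $K_{r_{i+1}}$ and $K_{r_i}$. At each time,
\[
\int|\tilde g_\pm|w_\pm\zeta^2\le\norm{\zeta w}_{L^6}|A_i(t)|^{1/3}.
\]
The Sobolev and Young inequalities therefore give
\[
\sup_t\int|\zeta w|^2+\iint|\nabla(\zeta w)|^2\le C4^iY_i^{2/3}.
\]
The left-hand side controls $\norm{\zeta w}_{L^{10/3}}^2$, and $|\zeta w|\ge2^{-i-2}$ on $A_{i+1}$. Thus $Y_{i+1}\le C^{i+1}Y_i^{10/9}$, and $Y_i\to0$ if $Y_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}(i)}
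\paragraph{Boundedness.} Fix $r\le r_0$ with $r^2<T^*/4$ and $\kappa\le1$ for $\delta=\delta_0$. The maximum $Z^*(t)$ of $Z$ over $\Ob\times[T^*/4,t]$ is continuous for $t<T^*$. Let $t_1\ge T^*/2$, and suppose that $t_2<T^*$ is the first time with $Z^*(t_2)=Z^*(t_1)+\delta_0$. Lemma \ref{lem:DG}, with $k=Z^*(t_1)$ and centred at a maximum point at time $t_2$, shows that $t_2-t_1>\eps_1r^2$. Hence $Z$ is bounded above up to $T^*$. The same argument applies to $-z_\pm$, so both invariants are bounded on $\Ob\times[T^*/4,T^*)$.

\paragraph{One invariant approaches the upper limit.} Fix the centre $(x_0,T^*)$. Put $L_r=\sup_{K_r}Z$ and $L=\lim_{r\to0}L_r$. We claim that
\begin{equation}\label{claim}
\min_\pm\fint_{K_r}|z_\pm-L|\to0\qquad\text{as }r\to0.
\end{equation}
Suppose not. The functions $z_\pm$ are bounded and $z_\pm\le L+o(1)$ in $K_r$. So there are $\vartheta\in(0,\frac14)$ and a sequence $r\to0$ such that, for both signs,
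\begin{equation}\label{meas}
|\{z_\pm<L-\vartheta\}\cap K_r\cap\{t<T^*-4\vartheta^2r^2\}|\ge\vartheta|K_r|.
\end{equation}
Take $\delta\le\min(\vartheta,\delta_0)$ and $k=L_{4r}-\delta\ge L-\vartheta$, and rescale by $r$. Then \eqref{w} holds in $K_4$. For $\kappa\le1$ it gives $\int_{K_3}|\nabla w|^2\le C$.

Let $v_\pm$ solve
\[
\pd_tv_\pm-\div(\nu_\mp G\nabla v_\pm+w_\pm\tilde F_\pm)=S_\pm\quad\text{in }K_3
\]
with zero initial and boundary values. Solutions of the adjoint problem with right-hand side bounded by $1$ are bounded in $L^\infty\cap L^2_tH^1_x$. By duality,
\[
\norm{v_\pm}_{L^1(K_3)}\le C(\delta+\kappa).
\]
The function $1-w_\pm^2+v_\pm$ is a supersolution, and it is non-negative by the maximum principle. Moreover $w_\pm=0$ on the set in \eqref{meas}. The weak Harnack inequality yields $c_*\in(0,1)$, independent of $\delta$ and $r$, such that
\[
1-w_\pm^2+v_\pm\ge2c_*\quad\text{in }K_\vartheta
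\]
when $\delta+\kappa$ is small. Thus $v_\pm>c_*$ wherever $w_\pm>1-c_*/2$ in $K_\vartheta$. With $\delta'=c_*\delta/2$ we find, in the original variables,
\[
|\{Z>L_{4r}-\delta'\}\cap K_{\vartheta r}|\le C_\vartheta(\delta+\kappa)|K_{\vartheta r}|.
\]
Fix $\delta$ small and let $r\to0$, so that $\kappa\to0$. Lemma \ref{lem:DG}, with $\delta'$ in place of $\delta$, gives $L\le L_{4r}-\delta'/2$ for small $r$. This contradiction proves \eqref{claim}.

\paragraph{Conclusion.} By symmetry, \eqref{claim} also holds with $L$ replaced by $L'=\lim_{r\to0}\inf_{K_r}\min(z_+,z_-)$. If $L'=L$, the oscillations of $z_\pm$ on $K_r$ tend to zero. If $L'<L$, then for small $r$ one invariant is close in mean to $L$ and the other to $L'$. In both cases the mean oscillations of $z_+$ and $z_-$ tend to zero. By \eqref{pb} and $|p_\pm|\le p_+-p_-$, the pair $(\ph,\sigma)$ is a Lipschitz function of $(a,z_+,z_-)$. This proves \eqref{goal}.\qed

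\section{Non-uniqueness}\label{sec:non}
In the setting of Theorem \ref{thm:non} we have $f=g=0$. With $\mm=\chi^2m$ and $w=\sigma/\chi-\ph$, the system for functions of one space variable reads
\begin{equation}\label{1d}
\ph_t=(\ell(\ph)\ph_x-\mm(\ph)w_x)_x,\qquad(\ph+w)_t=w_{xx}.
\end{equation}

\subsection{The coefficients and the self-similar solution}
We first prescribe the eigenvalues of $\D$ as functions of $y=x/\sqrt t$. Let $\beta>0$, and let $\eps>0$ be small. Choose smooth even functions $\nu_\pm(y)$, with $\nu_+$ and $1-\nu_-$ non-increasing for $y\ge0$, such that
\[
\nu_+=\begin{cases}1/\eps&\text{on }[0,2],\\2&\text{on }[2+\eps,\infty),\end{cases}\qquad
1-\nu_-=\begin{cases}\beta\eps&\text{on }[0,1],\\\eps^2&\text{on }[1+\eps,\infty).\end{cases}
\]
Set $\ell=\nu_+\nu_-$ and $\mm=(\nu_+-1)(1-\nu_-)$, so that $\D$ has eigenvalues $\nu_\pm$. As $\eps\to0$,
\begin{equation}\label{lim}
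1/\ell\to\tfrac12\mathbf 1_{(2,\infty)},\qquad\mm\to\beta\mathbf 1_{(0,1)}\qquad\text{boundedly a.e.\ on }(0,\infty).
\end{equation}
For an odd profile $(\ph,w)=(\Phi,W)(y)$ put $q=W'$ and $j=\ell\Phi'-\mm q$. We define $(\Phi,W)$ by the linear problem
\[
\Phi'=\frac{j+\mm q}{\ell},\qquad j'=-\frac y2\Phi',\qquad q'=-\frac y2(\Phi'+q),\qquad j(0)=1,\quad q(0)=0.
\]
By \eqref{lim}, $(j,q)$ converges uniformly on $[0,3]$. The limit equals $(1,0)$ on $[0,2]$, and has $j=e^{(4-y^2)/8}$ on $[2,3]$. Hence $j+\mm q\ge c>0$ on $[0,3]$ for small $\eps$. For $y\ge3$ the coefficients $\ell,\mm$ are constant, and
\[
\Phi'=a_1e^{-y^2/8}+a_2e^{-y^2/(4-4\eps^2)},\qquad a_1\to\tfrac12e^{1/2},\quad a_2\to0.
\]
Thus $\Phi'>0$ on $\R$, and $(\Phi,W)$ converges at $\pm\infty$ at a Gaussian rate. We multiply $(\Phi,W)$ by a constant so that $\Phi(\pm\infty)=\pm\frac12$.

We can now regard $\nu_\pm$ as smooth even functions of $s=\Phi(y)$. Extend them evenly to $[-1,1]$ with $\nu_+=2$ on $[\frac12,1]$, and with $1-\nu_-$ smooth, non-increasing, equal to $\eps^2$ on $[\frac12,\frac34]$ and to $\eps^2(1-s^2)$ near $1$. Define
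\[
m=\mm/\chi^2,\qquad\Psi''+a=\chi^2(1+\ell/\mm).
\]
Near $\pm1$ we have $\Psi''+a=\theta/(1-s^2)-\chi^2$ with $\theta=2\chi^2/\eps^2$. Assumptions \ref{as:A} and \ref{as:B} hold with $s_0=0$, and so do the conditions for existence. If $\Psi_1$ is the logarithmic part of $\Psi$, then $m\Psi_1''\ge c$ and $\Psi''+a\ge c\Psi_1''$, which is the remaining hypothesis (D2) of \cite{FLR}. This proves part (a). The function $U(x/\sqrt t)$, with $U=(\Phi,\chi(\Phi+W))$, solves $u_t=(\D(\ph)u_x)_x$.

\subsection{An unstable eigenvalue}
The linearisation about $U$ in similarity variables is
\[
\mathcal L\Theta=\tfrac y2\Theta'+\big(\D(\Phi)\Theta'+\Theta_1\pd_s\D(\Phi)U'\big)'.
\]
\begin{lem}\label{lem:spec}
For suitable $\beta$ and $\eps$ there are $\gamma\in\mathbb C$ with $\Re\gamma>0$ and an odd Schwartz function $\Theta\ne0$ such that $\mathcal L\Theta=\gamma\Theta$. Moreover, if $\Re\gamma'\ge2\Re\gamma$ and $h$ is smooth, odd and supported in $[-3,3]$, then $(\gamma'-\mathcal L)\Xi=h$ has an odd Schwartz solution.
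\end{lem}
\begin{proof}
\emph{Step 1: a determinant.} A perturbation $t^\gamma(\psi,\omega)(y)$ of $(\ph,w)$ solves the linearisation of \eqref{1d} if
\[
(\gamma-\tfrac y2\pd_y)\psi=\mathsf j',\qquad(\gamma-\tfrac y2\pd_y)(\psi+\omega)=\omega'',\qquad
\mathsf j=(\ell\psi)'-\mathsf b\ell\psi-\mm\omega'.
\]
Here $\mathsf b=\mm'q/(j+\mm q)$, and primes denote $y$-derivatives. The function $\mathsf b$ is unaffected by the normalisation of the profile. It tends to zero in $L^1(0,3)$, because $q/j\to0$ on $[0,2]$, $\int_0^2|\mm'|\le\beta$ and $\int_2^3|\mm'|\le\eps$. In the variables
\[
Y=\big(\ell\psi,\ \mathsf j+\tfrac y2\psi,\ \omega,\ \omega'+\tfrac y2(\psi+\omega)\big)
\]
the system becomes, with $\psi=Y_1/\ell$,
\begin{equation}\label{Y}
\begin{aligned}
Y_1'&=Y_2-\tfrac y2\psi+\mathsf bY_1+\mm Y_3',&\qquad Y_2'&=(\gamma+\tfrac12)\psi,\\
Y_3'&=Y_4-\tfrac y2(\psi+Y_3),& Y_4'&=(\gamma+\tfrac12)(\psi+Y_3).
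\end{aligned}
\end{equation}
Its coefficients converge in $L^1(0,3)$, locally uniformly in $\gamma$. Odd perturbations correspond to $Y_1(0)=Y_3(0)=0$.

For $\Re\gamma>0$ the function
\[
\mathsf u(y)=\int_0^\infty\xi^{2\gamma}e^{-(y+\xi)^2/4}\,d\xi
\]
solves $\mathsf u''+\frac y2\mathsf u'=\gamma\mathsf u$ and has Gaussian decay at $+\infty$. It is holomorphic in $\gamma$, and $\mathsf u'(0)=-4^\gamma\Gamma(\gamma+1)\ne0$, where $\Gamma$ is now Euler's function. On $[3,\infty)$ we thus have the two independent decaying solutions
\[
(\psi,\omega)=(\nu_\pm-1,-\nu_\pm)\,\mathsf u(y/\sqrt{\nu_\pm}).
\]
Let $D_\eps(\gamma)$ be the determinant at $y=3$ of these two solutions and the two with $Y(0)=(0,1,0,0)$ and $Y(0)=(0,0,0,1)$. Each zero of $D_\eps$ gives an odd Schwartz eigenfunction. The holomorphic functions $D_\eps$ converge locally uniformly to the determinant $D_0$ of the limit system.

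\emph{Step 2: the limit system.} Put $\mathsf s(y)=\mathsf u(-y)-\mathsf u(y)$ and $\mathsf v(y)=\mathsf u(y/\sqrt2)$. On $(0,2)$ the limit system has $\psi=0$. For odd solutions, $Y_2$ is constant there, $\omega$ is a multiple of $\mathsf s$, and $Y_1(2)=2Y_2+\beta\omega(1)$. On $(2,\infty)$ the decaying solutions are $(\psi,\omega)=(0,\mathsf u)$ and $(\mathsf v,-2\mathsf v)$. We compare the vectors $(Y_1,Y_2,Y_3,Y_4-Y_3)$ at $y=2$. Up to a non-vanishing factor, $D_0$ equals
\[
\det\begin{pmatrix}2&1&0&0\\ \beta\mathsf s(1)&0&\mathsf s&\mathsf s'\\0&0&\mathsf u&\mathsf u'\\2\mathsf v&2\mathsf v'+\mathsf v&-2\mathsf v&\mathsf v-2\mathsf v'\end{pmatrix}
=-4\mathsf v'(\mathsf s'\mathsf u-\mathsf s\mathsf u')\,(1+\beta\mathcal T(\gamma)).
\]
Functions without argument are evaluated at $2$, and
\[
\mathcal T(\gamma)=\frac{\mathsf s(1)(\mathsf u\mathsf v-2\mathsf u\mathsf v'+2\mathsf u'\mathsf v)}{4\mathsf v'(\mathsf s'\mathsf u-\mathsf s\mathsf u')}
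\]
does not depend on $\beta$.

For real $\gamma\to\infty$, the integrand defining $\mathsf u$ concentrates at $\xi\sim2\sqrt\gamma$. Hence $\mathsf u'/\mathsf u\sim-\sqrt\gamma$, locally uniformly in $y$. It follows that $\mathsf v'/\mathsf v\sim-\sqrt{\gamma/2}$, that $\mathsf s'/\mathsf s\sim\sqrt\gamma$ on $[1,2]$, and that
\begin{equation}\label{T}
\mathcal T(\gamma)\sim\frac{\sqrt2-1}{4\sqrt\gamma}\,\frac{\mathsf s(1)}{\mathsf s(2)}=e^{-(1+o(1))\sqrt\gamma}.
\end{equation}
In particular $\mathcal T$ is a non-constant meromorphic function on $\{\Re\gamma>0\}$.

We claim that $\mathcal T$ takes a negative real value. Otherwise it has no zeros or poles, by the open mapping theorem, and $\Re\sqrt{\mathcal T}$ is a positive harmonic function on the half-plane. Harnack's inequality then gives $\Re\sqrt{\mathcal T(\gamma)}\ge c/\gamma$ for $\gamma\ge1$, contradicting \eqref{T}. Choose $\beta>0$ so that $-1/\beta$ is a value of $\mathcal T$. Then $D_0$ has a zero and is not identically zero. By Hurwitz's theorem, $D_\eps$ has a zero in $\{\Re\gamma>0\}$ for small $\eps$. We fix such an $\eps$.

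\emph{Step 3: the choice of $\gamma$.} Let $S=D_u^2\eta(U)$, with $\eta$ chosen independent of $x$. Test $\mathcal L\Theta=\gamma\Theta$ with $S\overline\Theta$ and take real parts. The drift term contributes $-\frac14\int(yS)'\Theta\cdot\overline\Theta$, and $(yS)'$ is bounded. By \eqref{coer}, the real parts of the zeros of $D_\eps$ have a finite supremum. Choose a zero $\gamma$ for which $2\Re\gamma$ exceeds it.

If $\Re\gamma'\ge2\Re\gamma$, then $D_\eps(\gamma')\ne0$. Solve the inhomogeneous equation with zero Cauchy data at $y=0$. Then add an odd homogeneous solution so that, at $y=3$, the sum lies in the span of the decaying solutions. This gives $\Xi$.
\end{proof}

\subsection{Approximate solutions}
We may assume $\Re\Theta\not\equiv0$. Fix $\alpha\in[0,1]$ and $N\in\mathbb N$, and put
\[
\bar u_\alpha(x,t)=U(y)+\sum_{1\le k+l\le N}\alpha^{k+l}t^{k\gamma+l\bar\gamma}\Theta_{kl}(y),\qquad y=x_1/\sqrt t,
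\]
with $\Theta_{10}=\Theta$ and $\Theta_{lk}=\overline{\Theta_{kl}}$. Insert this into $t(u_t-(\D(\ph)u_{x_1})_{x_1})$ and expand in powers of $t^\gamma$ and $t^{\bar\gamma}$. The terms of order $0$ and $1$ vanish. The others lead to equations
\[
(k\gamma+l\bar\gamma-\mathcal L)\Theta_{kl}=h_{kl},\qquad 2\le k+l\le N,
\]
where $h_{kl}$ is smooth, odd, and determined by terms of lower order. It is supported in $[-3,3]$, because $\D$ is constant near $\Phi(y)$ for $|y|\ge3$. Lemma \ref{lem:spec} solves these equations recursively. With $\varsigma=(N+1)\Re\gamma$, the remainder is $O(t^\varsigma)$.

To account for the boundary, take $\phi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
\bar f=-(1-\phi(x_1))\D(\bar\ph_\alpha)\nabla\bar u_\alpha,\qquad
\bar g=\pd_t\bar u_\alpha-\div\big(\phi(x_1)\D(\bar\ph_\alpha)\nabla\bar u_\alpha\big).
\]
By the shape of $\Omega$, the field $\phi\D\nabla\bar u_\alpha$ is tangent to $\pd\Omega$. So $\bar u_\alpha$ solves \eqref{sys} weakly for small $t>0$, with data $\bar f,\bar g$. The errors caused by $\phi$ vanish to infinite order at $t=0$. Hence there is $t_N\in(0,\min(1,T))$ such that, for $0<t\le t_N$,
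\begin{equation}\label{app}
|\bar\ph_\alpha|\le\tfrac34,\qquad|\nabla\bar u_\alpha|\le\frac{1+\norm{U'}_{L^\infty}}{\sqrt t},\qquad|\bar f|+t|\bar g|\le C_Nt^\varsigma\le1.
\end{equation}

\subsection{Passing to the limit}
For $0<\tau<t_N$, let $u^\tau$ be a weak solution on $[\tau,\tau+T]$ with $u^\tau(\tau)=\bar u_\alpha(\tau)$, given by \cite[Thm.~2.3]{FLR}. By \eqref{RE} and \eqref{app}, the function $\mathsf e(t)=\int_\Omega e(u^\tau|\bar u_\alpha)$ satisfies
\[
\mathsf e'\le\frac{C_*}t\mathsf e+C_Nt^{2\varsigma-1}\quad\text{on }(\tau,t_N),\qquad\mathsf e(\tau)=0.
\]
The constant $C_*$ does not depend on $N$. Fix $N$ with $2\varsigma>C_*$ and $\varsigma>\Re\gamma+\frac14$. Then $\mathsf e(t)\le Ct^{2\varsigma}$, uniformly in $\tau$.

By \eqref{RE} with $\bar u=0$, the functions $u^\tau(\cdot+\tau)$ are bounded in $\W$. Their initial values converge in $H$ to $U(\infty)\operatorname{sign}x_1$. By the Aubin--Lions lemma, a subsequence converges weakly in $\W$ and a.e.\ to a weak solution $u_\alpha$ with these initial data, and
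\[
\norm{u_\alpha(t)-\bar u_\alpha(t)}_H\le Ct^\varsigma\qquad\text{for }0<t\le t_N.
\]
If $\alpha\ne\alpha'$, then along a sequence $t\to0$ on which $t^\gamma$ is real and positive,
\[
\norm{\bar u_\alpha(t)-\bar u_{\alpha'}(t)}_H\ge c|\alpha-\alpha'|\,t^{\Re\gamma+1/4}.
\]
Since $\varsigma>\Re\gamma+\frac14$, the solutions $u_\alpha$, $\alpha\in[0,1]$, are pairwise distinct.

\paragraph{Separation and energy identity.} By Theorem \ref{thm:cont}, each $u^\tau$ is continuous with $|\ph^\tau|<1$. As $\nabla a=0$ and $f=g=0$, Lemma \ref{lem:z} holds with $F_\pm=g_\pm=0$ and without the additive constants in \eqref{N}. The computation leading to \eqref{w} shows that $\sum_\pm\norm{(z_\pm-k)_+}_H^2$ is non-increasing as long as $Z\le k+\delta_0$. So $Z$ never exceeds its initial maximum, and the same is true for $\max(-z_+,-z_-)$. Thus $z_\pm$ are bounded uniformly in $\tau$.

Near $s=\pm1$ we have $p_-=-\chi\eps^{-2}(1-s^2)^{-1}$, which is not integrable. The bound on $z_+-z_-$ therefore keeps $\ph^\tau$ uniformly away from $\pm1$, and then $\sigma^\tau$ is uniformly bounded. These bounds pass to $u_\alpha$. In particular $\mu\in L^2(0,T;V)$, and testing with $(\mu,\sigma+\chi(1-\ph))$ gives the energy identity. This completes the proof of Theorem \ref{thm:non}.\qed

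\begin{remark}
The function $v=U(x_1/\sqrt t)$ has $\nabla v\in L^2(0,T;L^p(\Omega))$ for every $p<\infty$. The preprint \cite{GHJ} states weak--strong uniqueness under this condition for $p$ larger than the dimension. However, in three dimensions the Gagliardo--Nirenberg step used there produces the Gronwall factor $\norm{\nabla v}_{L^p}^{2p/(p-3)}$ rather than $\norm{\nabla v}_{L^p}^2$. For our $v$ this factor is of order $t^{-(p-1)/(p-3)}$, which is not integrable, so that argument does not apply to the present example.
\end{remark}

\end{document}
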